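\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newcommand{\hh}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\wH}{\widetilde H}

\title{\bf The smallest spectral gaps of simplicial complexes without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a simplicial complex on $n$ vertices whose missing faces have dimension at most $d$, and let $\mu_k(X)$ be the smallest eigenvalue of its reduced $k$-dimensional Laplacian. Lew's bound $\mu_k(X)\geq(d+1)(k+1)-dn$ gives information only when $k+1>dn/(d+1)$. We study how small a positive $\mu_k(X)$ can be in the remaining range. For fixed $k\geq1$ and $d\geq2$, the minimum is $\exp(-\Theta(n^{k+1}))$. Flag complexes ($d=1$) exhibit a Ruzsa--Szemer\'edi phenomenon: the minimum is $\exp(-o(n^{k+1}))$, and yet it is $\exp(-n^{k+1-o(1)})$. For all $d$ and all $1\leq k=o(n)$, the minimum is $\exp(-\binom n{k+1}^{1+o(1)})$. If $k/n\to\alpha$ with $0<\alpha<d/(d+1)$, it is doubly exponentially small in $n$. Hence Lew's threshold separates linear gaps from doubly exponentially small ones. We obtain the same estimates for the largest order of a torsion class in integral homology.
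\end{abstract}

\section{Introduction}

A \textit{simplicial complex} $X$ is a finite family of finite sets, called \textit{faces}, that contains all subsets of its members. A face with $k+1$ elements has \textit{dimension} $k$, and $X(k)$ is the set of these \textit{$k$-faces}. A \textit{missing face} is a set of vertices that is not a face although all its proper subsets are. We write $h(X)$ for the largest dimension of a missing face, with $h(X)=0$ if there is none. The complexes with $h(X)\leq1$ are the \textit{flag complexes}, that is, the clique complexes of graphs.

Let $\partial_k$ be the matrix of the boundary map from $k$-chains to $(k-1)$-chains in the augmented chain complex. The \textit{reduced $k$-dimensional Laplacian} is
\[
L_k(X)=\partial_k^T\partial_k+\partial_{k+1}\partial_{k+1}^T .
\]
Its smallest eigenvalue $\mu_k(X)$ is the $k$-th \textit{spectral gap}. We denote its smallest positive eigenvalue by $\mu_k^+(X)$. By Eckmann's theorem \cite{Eck44}, $\mu_k(X)>0$ exactly when $\wH_k(X;\mathbb Q)=0$.

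Lower bounds for $\mu_k$ prove the vanishing of homology, and through this they yield Hall-type theorems for hypergraphs \cite{ABM05}. Lower bounds for $\mu_k^+$ control the running time of quantum algorithms for the Betti numbers of flag complexes \cite{LGZ16,BMN23}. For recent results on the other end of the spectrum, see \cite{BK26,COW26}. The following bound involves only the size of the missing faces.

\begin{theorem}[Lew \cite{Lew20}]\label{thm:lew}
If $X$ has $n$ vertices and $h(X)\leq d$, then $\mu_k(X)\geq(d+1)(k+1)-dn$.
\end{theorem}

Let $\Delta_m$ be the simplex on $m+1$ vertices, let $\Delta_d^{(d-1)}$ be the boundary of $\Delta_d$, and let $*$ denote the join. Zhan, Huang and Lin settled the case of equality, as conjectured by Lew.

\begin{theorem}[\cite{ZHL24}]
If $X$ has $n$ vertices, $h(X)=d$ and $\mu_k(X)=(d+1)(k+1)-dn$, then
$X\cong(\Delta_d^{(d-1)})^{*(n-k-1)}*\Delta_{(d+1)(k+1)-dn-1}$.
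\end{theorem}

Neither theorem says anything when $k+1<dn/(d+1)$. There the gap may be zero, and the natural question is how small it can be when it is not. Define
\[
\Lambda_d(n,k)=\max\{\log(1/\mu_k(X)) : X\text{ has $n$ vertices},\ h(X)\leq d,\ \mu_k(X)>0\}.
\]

For $k=0$, Fiedler \cite{Fie73} showed that the smallest positive gap has order $n^{-2}$. For fixed $k\geq1$, Hadamard's inequality gives $\Lambda_d(n,k)=O(n^{k+1})$. This is the argument Kalai \cite{Kal83} used to bound torsion in homology. Newman \cite{New19} showed that Kalai's bound has the right order for cyclic groups, by identifying vertices in a long mapping telescope. Black, Maxwell and Nayyeri \cite{BMN23} used telescopes, together with Newman's method, to obtain gaps that are exponentially small in the number of faces. So for fixed $k$ and unrestricted missing faces, the order $n^{k+1}$ is essentially known. These identifications are not designed to preserve flagness. Flag complexes can encode quantum circuits \cite{CK24}, which suggests that they too can have very small gaps. However, we know of no earlier determination of the order of growth for flag complexes, or for unbounded $k$.

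Our first result shows that flag complexes come close to the Hadamard bound but cannot reach it. Let $r_3(n)$ be the largest size of a subset of $\{1,\dots,n\}$ with no three-term arithmetic progression.

\begin{theorem}\label{thm:fixed}
Fix $k\geq1$ and let $n\to\infty$. Then $\Lambda_d(n,k)=\Theta(n^{k+1})$ for every $d\geq2$, whereas
\[
\Omega\bigl(n^k r_3(n)\bigr)\leq\Lambda_1(n,k)=o(n^{k+1}).
\]
In particular, $\Lambda_1(n,k)\geq n^{k+1}e^{-O(\sqrt{\log n})}$.
\end{theorem}

The two bounds on $\Lambda_1$ together imply Roth's theorem $r_3(n)=o(n)$ \cite{Rot53}. For $k=1$ they are the counterparts of the bounds of Ruzsa and Szemer\'edi \cite{RS78} for the $(6,3)$-problem. Our second result allows $k$ to grow.

\begin{theorem}\label{thm:growing}
Fix $d\geq1$, and let $k=k(n)\geq1$.
\begin{enumerate}[(i)]
\item If $k=o(n)$, then $\Lambda_d(n,k)=\binom n{k+1}^{1+o(1)}$.
\item Put $D=dn-(d+1)(k+1)$ and $\rho=\min\{k,D/(6d)\}$. There is a constant $C_d$ such that $\Lambda_d(n,k)\geq2^{\rho-C_d}$ whenever $\rho\geq C_d$.
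\item If $k/n\to\alpha$ with $0<\alpha<d/(d+1)$, then $\Lambda_d(n,k)=e^{\Theta(n)}$.
\end{enumerate}
\end{theorem}

For $\alpha>d/(d+1)$, Theorem \ref{thm:lew} makes every gap linear in $n$. Thus the worst case changes from linear to doubly exponentially small exactly at Lew's threshold. The upper bounds in Theorems \ref{thm:fixed} and \ref{thm:growing} are proved for $\log(1/\mu_k^+(X))$, with no assumption on the homology of $X$.

The same proofs apply to torsion. Let $T_k(X)$ be the torsion subgroup of $H_k(X;\mathbb Z)$. Let $\Gamma_d(n,k)$ be the logarithm of the largest order of an element of $T_k(X)$, over all $X$ with $n$ vertices and $h(X)\leq d$.

\begin{theorem}\label{thm:torsion}
Theorems \ref{thm:fixed} and \ref{thm:growing} hold with $\Gamma_d$ in place of $\Lambda_d$. Moreover, for fixed $k\geq1$, every flag complex on $n$ vertices satisfies $|2T_k(X)|\leq\exp(o(n^{k+1}))$.
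\end{theorem}

For the lower bounds, we fold a telescope along arithmetic progressions, following the idea of \cite{RS78}. We then give a step that adds one dimension and $3q+1$ vertices, and raises the amplification of the telescope to the $q$-th power. For the upper bound, we show that the boundary matrix of a flag complex reduces, apart from $o(n^{k+1})$ rows, to the incidence matrix of a signed graph. We do not determine the exact order of $\Lambda_1(n,k)$ for fixed $k$, nor the constant in the exponent in Theorem \ref{thm:growing}(iii).

\section{Preliminaries}

Homology is reduced and has rational coefficients unless stated otherwise. For a real matrix $B$, let $\|B\|$ be its operator norm and $s(B)$ its smallest nonzero singular value, with $s(B)=\infty$ if there is none. Since $\partial_k\partial_{k+1}=0$,
\begin{equation}\label{eq:sing}
\mu_k^+(X)=\min\{s(\partial_k),s(\partial_{k+1})\}^2 .
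\end{equation}
Suppose that $B$ has rank $r\geq1$, that $B_0$ is an invertible $r\times r$ submatrix, and that $P,Q$ are invertible. The min--max description of the $r$-th singular value \cite{HJ12} gives
\begin{equation}\label{eq:minmax}
s(B)\geq\frac1{\|B_0^{-1}\|},\qquad s(PBQ)\geq\frac{s(B)}{\|P^{-1}\|\,\|Q^{-1}\|}.
\end{equation}
If $B$ is an integer matrix, let $T(B)$ be the torsion subgroup of its cokernel. By the Smith normal form, $|T(B)|$ divides $\det B_0$. Also $T_k(X)=T(\partial_{k+1})$.

\begin{lemma}[cf.\ \cite{Kal83,BMN23}]\label{lem:hadamard}
If $\partial_j$ has rank $r\geq1$, then $s(\partial_j)\geq r^{-1}(j+1)^{-r/2}$ and $|T(\partial_j)|\leq(j+1)^{r/2}$. Hence, if $X$ has $n$ vertices and $f=\binom n{k+1}$, both $\log(1/\mu_k^+(X))$ and $\log|T_k(X)|$ are at most $f\log(k+2)+2\log f$.
\end{lemma}
\begin{proof}
The columns of $\partial_j$ have length $\sqrt{j+1}$, so all minors of $B_0$ are at most $(j+1)^{r/2}$ in absolute value. As $|\det B_0|\geq1$, the same bound holds for the entries of $B_0^{-1}$. Now use \eqref{eq:minmax} and \eqref{eq:sing}, noting that $\partial_k$ and $\partial_{k+1}$ have rank at most $f$.
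\end{proof}

\begin{lemma}[\cite{DR02}]\label{lem:join}
The eigenvalues of $L_k(X*Y)$ are the sums of an eigenvalue of $L_i(X)$ and an eigenvalue of $L_j(Y)$, where $i+j=k-1$.
\end{lemma}

A subcomplex $Y\subseteq X$ is \textit{induced} if it contains every face of $X$ whose vertices lie in $Y$. To \textit{cone off} $Y$ is to form $X\cup(w*Y)$ with a new vertex $w$.

\begin{lemma}\label{lem:operations}
For $d\geq1$, the property $h\leq d$ is preserved by taking induced subcomplexes, by joins, by the union of two complexes whose intersection is induced in both, and by coning off an induced subcomplex.
\end{lemma}
\begin{proof}
A missing face of an induced subcomplex is missing in the whole complex. A missing face of a join is missing in one factor. A missing face of such a union is either missing in one of the two complexes or is a pair of vertices. Coning off is a special case of the union.
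\end{proof}

For $k\geq1$, adding isolated vertices changes neither $L_k$ nor $H_k$. So it suffices to construct examples with at most $n$ vertices.

Finally, we need two classical results. A pair $(U,U')$ of disjoint vertex sets in a graph is \textit{$\varepsilon$-regular} if, for all $W\subseteq U$ and $W'\subseteq U'$ with $|W|\geq\varepsilon|U|$ and $|W'|\geq\varepsilon|U'|$, the edge density of $(W,W')$ is within $\varepsilon$ of that of $(U,U')$.

\begin{theorem}[Szemer\'edi \cite{Sze78}]\label{thm:reg}
For all $\varepsilon>0$ and $m_0$ there is an $M$ such that every graph on $n\geq M$ vertices has a vertex partition $V_0,V_1,\dots,V_m$ with $m_0\leq m\leq M$, $|V_0|\leq\varepsilon n$ and $|V_1|=\dots=|V_m|$, in which all but $\varepsilon m^2$ of the pairs $(V_i,V_j)$, $1\leq i<j\leq m$, are $\varepsilon$-regular.
\end{theorem}

\begin{theorem}[Behrend \cite{Beh46}]\label{thm:behrend}
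$r_3(n)\geq ne^{-O(\sqrt{\log n})}$.
\end{theorem}

\section{Necklaces of spheres}\label{sec:neck}

Let $k\geq1$. A \textit{$k$-necklace} is a complex $Z$ with induced subcomplexes $X_i$ and $\Sigma_i$, indexed by $i\in\mathbb Z/3$, such that:
\begin{enumerate}[(N1)]
\item $\Sigma_i$ is a triangulated $k$-sphere contained in $X_i\cap X_{i+1}$;
\item each of $X_i$, $X_{i+1}$ and $X_i\cap X_{i+1}$ has $\wH_j=0$ for $j<k$, and its $\wH_k$ is one-dimensional and spanned by $[\Sigma_i]$.
\end{enumerate}
Then $[\Sigma_i]=\pm m_i[\Sigma_{i-1}]$ in $\wH_k(X_i)$ for a positive rational number $m_i$. We call $m_0m_1m_2$ the \textit{gain} of the necklace. A large gain produces a small gap and large torsion.

\begin{lemma}\label{lem:close}
Let $Z$ be a $k$-necklace with $h(Z)\leq d$ and gain $g$, whose spheres have at most $b$ facets. There are complexes $X$ and $X'$ with $h\leq d$, each with at most one vertex more than $Z$, such that $0<\mu_k(X)\leq bg^{-2/3}$ and $T_k(X')$ has an element of order at least $g^{1/3}$.
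\end{lemma}
\begin{proof}
Choose $i$ with $m_i\geq g^{1/3}$. Obtain $X$ from $X_i$ by coning off $\Sigma_{i-1}$, and $X'$ from $X_i$ by coning off $\Sigma_i$. Both have $\wH_k=0$, so $\mu_k(X)>0$ and $H_k(X';\mathbb Z)$ is finite.

Let $z$ be the fundamental cycle of $\Sigma_i$. Choose a $k$-cocycle $\varphi$ on $X_i$ with $\varphi(z)=1$. Its value on $[\Sigma_{i-1}]$ is $\pm1/m_i$. After adding a coboundary, we may assume that $\varphi$ is nonzero on just one facet of the sphere $\Sigma_{i-1}$. Extend $\varphi$ by zero to $X$. Then $\partial_{k+1}^T\varphi$ has a single nonzero entry, equal to $\pm1/m_i$. The cycle $z$ bounds in $X$, so by \eqref{eq:sing} we have $z=\partial_{k+1}y$ with $\|y\|\leq\|z\|/\sqrt{\mu_k(X)}$. Therefore
\[
1=\langle\partial_{k+1}^T\varphi,y\rangle\leq\frac{\sqrt b}{m_i\sqrt{\mu_k(X)}},
\]
which proves the bound on $\mu_k(X)$.

In $H_k(X_i;\mathbb Z)/T_k(X_i)\cong\mathbb Z$, the classes of $\Sigma_i$ and $\Sigma_{i-1}$ are nonzero integers $t$ and $t'$ with $|t|=m_i|t'|\geq m_i$. The finite group $H_k(X';\mathbb Z)$ maps onto $\mathbb Z/t$, so it has an element of order at least $|t|$.
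\end{proof}

The next lemma raises the dimension. Its cost in vertices does not depend on $k$.

\begin{lemma}\label{lem:lift}
Let $Z$ be a $k$-necklace with $h(Z)\leq d$ and gain $g$, and let $q\geq2$. There is a $(k+1)$-necklace $Z'$ with $h(Z')\leq d$ and gain $g^q$ that has $3q+1$ more vertices than $Z$. Its spheres are suspensions of spheres of $Z$.
\end{lemma}
\begin{proof}
Take a new vertex $w$ and a cycle on new vertices $v_j$, $j\in\mathbb Z/3q$. Reading the indices of $X_j$, $\Sigma_j$ and $m_j$ modulo $3$, put
\[
Z'=(w*Z)\ \cup\ \bigcup_j(v_j*X_j)\ \cup\ \bigcup_j\bigl(v_jv_{j+1}*(X_j\cap X_{j+1})\bigr),
\]
where $v_jv_{j+1}$ denotes the edge with its faces. The $X_j$ are induced and the cycle has no triangle. Hence every non-face of $Z'$ contains a non-adjacent pair or a non-face of $Z$, and $h(Z')\leq d$.

For a path $P$ with at most $q$ edges in the cycle, let $Z_P$ be the subcomplex induced by $w$ and the vertices of $Z$ and $P$. Let $Z_P^0\subseteq Z_P$ be the union of $w*Z$ and the cones $v_j*X_j$ with $v_j\in P$. Since $w*Z$ is contractible, $\wH_i(Z_P^0)=\bigoplus_{v_j\in P}\wH_{i-1}(X_j)$. The long exact sequence of the pair $(Z_P,Z_P^0)$ reads
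\[
\bigoplus_{v_jv_{j+1}}\wH_{i-1}(X_j\cap X_{j+1})\to\bigoplus_{v_j}\wH_{i-1}(X_j)\to\wH_i(Z_P)\to\bigoplus_{v_jv_{j+1}}\wH_{i-2}(X_j\cap X_{j+1}),
\]
where the sums run over the edges and vertices of $P$. Up to sign, the first map sends a class to the difference of its images in $X_{j+1}$ and $X_j$.

By (N2), $\wH_i(Z_P)=0$ for $i\leq k$, and $\wH_{k+1}(Z_P)$ is the cokernel of the first map. As $P$ is a path, this cokernel is one-dimensional, and each summand $\wH_k(X_j)$ maps isomorphically onto it. Let $S_j$ be the suspension of $\Sigma_j$ with poles $w$ and $v_j$. It is an induced $(k+1)$-sphere, and $[S_j]$ is the image of $[\Sigma_j]\in\wH_k(X_j)$. So $[S_j]$ spans $\wH_{k+1}(Z_P)$ for every $v_j\in P$, and $[S_j]=\pm m_j[S_{j-1}]$ for every edge $v_{j-1}v_j$ of $P$.

For $i=0,1,2$, let $P_i$ be the path $v_{iq},v_{iq+1},\dots,v_{(i+1)q}$, and put $X_i'=Z_{P_i}$ and $\Sigma_i'=S_{(i+1)q}$. Consecutive paths share exactly one vertex, so (N1) and (N2) hold. The gain is $\prod_{j=1}^{3q}m_j=g^q$.
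\end{proof}

It remains to find $1$-necklaces with few vertices and large gain. We first fix a building block.

Triangulate a M\"obius band so that its core circle and its boundary circle are disjoint subcomplexes with equally many edges. Pass to the barycentric subdivision, which is flag. The \textit{height} $\hh(x)$ of a vertex $x$ is the dimension of the face it subdivides. The two circles become induced cycles of the same length $\ell\geq6$, along which the heights alternate between $0$ and $1$.

Given an induced cycle whose heights alternate between $t$ and $t+1$, we \textit{raise} it as follows. For each vertex $x$ of height $t$ on the cycle, cone off the path formed by $x$ and its two neighbours on the cycle, and give the new vertex height $t+2$. The new vertices and the old vertices of height $t+1$ on the cycle form an induced cycle homologous to the old one. Flagness and the homotopy type are preserved.

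Let $G$ be the result of raising the boundary cycle eight times in succession. It is a two-dimensional flag complex with $G\simeq S^1$. Every edge lies in a triangle, and every triangle has three consecutive heights. The core cycle $O$ has heights $0,1$, the last raised cycle $O'$ has heights $8,9$, and $[O']=\pm2[O]\neq0$. These two induced cycles are disjoint, and no edge joins them.

Fix an isomorphism $O\to O'$ that increases heights by $8$. Take copies $G_j$ of $G$, $j\in\mathbb Z$, with heights increased by $8j$. Use the isomorphism to identify the copy of $O'$ in $G_{j-1}$ with the copy of $O$ in $G_j$, and call this cycle $O_j$. The result is an infinite flag complex $G_\infty$, with a translation carrying $G_j$ to $G_{j+1}$. The \textit{type} of a vertex is its orbit under translation. Distinct vertices of one type differ in height by at least $8$, while adjacent vertices differ by $1$ or $2$. Hence:
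\begin{enumerate}[(G)]
\item A walk of length at most three in $G_\infty$ whose ends have the same type is closed.
\end{enumerate}
In particular, an edge is determined up to translation by the types of its ends.

\begin{lemma}\label{lem:base}
Let $p$ be an odd prime, and let $A\subseteq\{1,\dots,(p-1)/2\}$ be nonempty. There is a $1$-necklace $Z$ with $O(p)$ vertices, gain at least $2^{p|A|}$ and $h(Z)\leq2$, whose spheres are cycles of length $\ell$. If $A$ has no three-term arithmetic progression, then $Z$ is flag.
\end{lemma}
\begin{proof}
Put $N=p|A|+1$ and $K=G_0\cup\dots\cup G_{N-1}$. This is an induced subcomplex of $G_\infty$. By the Mayer--Vietoris sequence, $\wH_1(K)$ is one-dimensional and $[O_N]=\pm2^N[O_0]\neq0$.

The copies $G_j$ with $p\nmid j$ form $|A|$ disjoint \textit{blocks}, each made of $p-1$ consecutive copies. Label the blocks $K_a$, $a\in A$. Call a vertex of $K$ \textit{free} if it lies in no block. All vertices of $O_0$ and $O_N$ are free, and an edge with no free end lies in a single block. Define
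\[
\pi(x)=\begin{cases}(\operatorname{type}(x),\ a\hh(x)\bmod p)&\text{if }x\in K_a,\\ x&\text{if $x$ is free.}\end{cases}
\]
The vertices of one type in a block are at most $p$ consecutive translates, and $p\nmid8a$. So $\pi$ is injective on each block. It preserves types, so it is injective on each face. Let $Y_0=\pi(K)$. This complex has $O(p)$ vertices.

\begin{claim}\label{claim:fold}
The map $\pi$ is a bijection on edges and on triangles, and $h(Y_0)\leq2$. If $A$ has no three-term progression, then $Y_0$ is flag.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:fold}]
Let $xy$ and $x'y'$ be edges with $\pi(x)=\pi(x')$ and $\pi(y)=\pi(y')$. If one end, say $x$, is free, then $x=x'$, and $y=y'$ by (G). Otherwise the edges lie in blocks $K_a$ and $K_{a'}$. They are translates of each other, so they have the same height difference $e\in\{\pm1,\pm2\}$. Then $ea\equiv ea'\pmod p$, so $a=a'$, and the edges coincide. Thus $\pi$ is injective on edges, and hence on triangles.

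Consider three pairwise adjacent vertices of $Y_0$. The preimages of the three edges can be translated to form a walk in $G_\infty$. By (G) this walk is closed, so it bounds a triangle. Hence the heights of the three types are consecutive residues modulo $8$. No four residues have all their triples consecutive, so the graph of $Y_0$ has no $4$-clique. Therefore $h(Y_0)\leq2$.

Now assume that $A$ has no three-term progression. We must show that the three vertices span a face. Suppose that one of them is a free vertex $x$, and let $xy$ and $xz$ be the preimages of the two edges at $x$. By (G), the translate of the third preimage that starts at $y$ ends at $z$. So $xyz$ is a triangle of $K$, as required.

Suppose that none of them is free. Write them as $(u_0,t_0)$, $(u_1,t_1)$, $(u_2,t_2)$, in order of increasing height in the triangle of $G_\infty$ found above. Then
\[
t_1-t_0\equiv a,\qquad t_2-t_1\equiv a',\qquad t_2-t_0\equiv2a''\pmod p,
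\]
where the three edges come from $K_a$, $K_{a'}$ and $K_{a''}$. Both $a+a'$ and $2a''$ lie in $[2,p-1]$, so $a+a'=2a''$, and hence $a=a'=a''$. Since $\pi$ is injective on $K_a$, the three preimages form a triangle there.
\end{proof}

The identifications have created many new cycles. We remove most of them with a bounded number of cones. For each vertex $x$ of $G$ outside $O'$, choose a neighbour $x^+$ that is closer to $O'$. Extend this choice by translation to all vertices of $G_\infty$. The map $x\mapsto x^+$ has no periodic point, so the edges $xx^+$ form a forest. Let $F$ consist of all vertices of $K$ and those edges $xx^+$ that lie in a block. Each component of $F$ contains a vertex $x$ with $xx^+\notin F$, and such a vertex lies in a copy $G_j$ with $p\mid j$. So $F$ has $O(p)$ components.

For each type $u$, let $u^+$ be the type of $x^+$ when $x$ has type $u$. The non-free vertices of types $u$ and $u^+$ induce a graph in $Y_0$. Since types determine an edge up to translation, all edges of this graph belong to $\pi(F)$. Cone off each of these graphs with a new vertex $w_u$, and call the result $Y_1$.

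\begin{claim}\label{claim:rank}
We have $\dim\wH_1(Y_1)=O(p)$, and $[O_0]\neq0$ in $\wH_1(Y_1)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:rank}]
Let $W\subseteq Y_1$ be the union of $\pi(F)$ and the new cones. It contains every vertex of $Y_1$. Each edge of $\pi(F)$ lies in a new cone, so every cycle of $W$ is homologous to one that uses only edges at the vertices $w_u$. There are $O(p)$ such edges, so $\dim\wH_1(W)=O(p)$.

By Claim \ref{claim:fold}, $\pi$ identifies the relative chain complexes of $(K,F)$ and $(Y_1,W)$. Hence
\[
\dim H_1(Y_1,W)\leq\dim\wH_1(K)+\dim\wH_0(F)=O(p).
\]
The first assertion now follows from the exact sequence of $(Y_1,W)$.

Choose a $1$-cocycle on $K$ that is nonzero on $O_0$. As $F$ is a forest, we may add a coboundary so that the cocycle vanishes on $F$. It then defines a cocycle on $Y_1$ that vanishes on $W$ and is nonzero on $O_0$.
\end{proof}

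The space $\wH_1(Y_1)$ is spanned by chordless cycles, and a chordless cycle with a nonzero class is an induced subcomplex. Extend $[O_0]$ to a basis using such cycles, and cone off each of the $O(p)$ added cycles. The resulting complex $Y$ is connected and has $O(p)$ vertices. The space $\wH_1(Y)$ is spanned by $[O_0]\neq0$, and $[O_N]=\pm2^N[O_0]$. The cycles $O_0$ and $O_N$ are still induced, disjoint and not joined by an edge.

Finally, take a chain of two new copies of $G$, and identify its first cycle with $O_N$ and its last cycle with $O_0$. Let $Z$ be the union of this chain and $Y$. With $X_0=Y$ and the two new copies as $X_1,X_2$, the complex $Z$ is a $1$-necklace of gain $2^{N+2}$. The assertions on $h(Z)$ follow from Claim \ref{claim:fold} and Lemma \ref{lem:operations}.
\end{proof}

We now combine the three lemmas. Put $p_0=3+3\log_2\ell$.

\begin{lemma}\label{lem:examples}
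There is an absolute constant $C_0$ with the following property. Let $p\geq p_0$ be prime, let $\varnothing\neq A\subseteq\{1,\dots,(p-1)/2\}$, and let $k\geq1$ and $q\geq2$. If $n\geq C_0p+(k-1)(3q+1)$, then
\[
\min\{\Lambda_2(n,k),\Gamma_2(n,k)\}\geq\tfrac13\,p\,|A|\,q^{k-1}\log2 .
\]
If $A$ has no three-term progression, the same holds for $\Lambda_1$ and $\Gamma_1$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:lift} $k-1$ times to the necklace of Lemma \ref{lem:base}. We obtain a $k$-necklace of gain at least $m^3$, where $m=2^{p|A|q^{k-1}/3}$, whose spheres have $b=\ell2^{k-1}$ facets. Since $q^{k-1}\geq k$ and $p\geq p_0$, we have $m\geq(2\ell)^k\geq b$. Lemma \ref{lem:close} gives $0<\mu_k(X)\leq b/m^2\leq1/m$ and a torsion element of order at least $m$.
\end{proof}

\section{Key lemmas}

This section contains the tools for the upper bound on $\Lambda_1$. Call a matrix \textit{signed-graphic} if its entries lie in $\{0,1,-1\}$ and each column has at most two nonzero entries. Write $\rk_2$ for the rank modulo $2$. The first lemma is a standard fact about signed graphs (cf.\ \cite{Zas82}).

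\begin{lemma}\label{lem:signed}
If $H$ is an invertible signed-graphic matrix of order $r$, then $|\det H|=2^{r-\rk_2H}$.
\end{lemma}
\begin{proof}
If a row or column has exactly one nonzero entry, delete the row and column of that entry. Neither side of the equality changes. Otherwise, counting entries shows that every row and column has exactly two nonzero entries. Then, up to permutations, $H$ is a direct sum of signed incidence matrices of cycles. Each summand has determinant $\pm2$ and corank $1$ modulo $2$.
\end{proof}

Adding a few arbitrary sparse rows to a signed-graphic matrix has a limited effect. The determinants may contain a large power of $2$, but it cancels in Cramer's rule.

\begin{lemma}\label{lem:matrix}
Let $1\leq t\leq f$ be integers, let $b\geq1$, and put $\Phi=(2ebf/t)^t$. Let $B=\binom HE$ be an integer matrix with at most $f$ rows. Suppose that $H$ is signed-graphic, that $E$ has at most $t$ rows, and that each column of $E$ has $\ell^1$-norm at most $b$. Then
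\[
s(B)\geq\frac1{2f\Phi}\qquad\text{and}\qquad|2T(B)|\leq\Phi .
\]
\end{lemma}
\begin{proof}
Let $r=\rk B$ and $r_2=\rk_2B$. We may assume $r\geq1$. Choose a submatrix of order $r_2$ with odd determinant, and extend it to an invertible submatrix $B_0$ of order $r$. Let $H_0$ consist of the rows of $B_0$ that come from $H$. It has $r-t_0$ rows, where $t_0\leq t$. Put $j=r-t_0-\rk_2H_0$. Modulo $2$, the matrix $B_0$ has corank $r-r_2$, and this is at least $j$. Hence
\begin{equation}\label{eq:det}
j\leq r-r_2\qquad\text{and}\qquad|\det B_0|\geq2^j .
\end{equation}

A square submatrix of $H_0$ obtained by deleting $c$ columns and any number of rows has corank at most $j+c$ modulo $2$. By Lemma \ref{lem:signed}, its determinant is at most $2^{j+c}$ in absolute value.

Expand $\det B_0$, or a cofactor of $B_0$, by Laplace's rule along the rows that come from $E$. There are at most $\sum_{i\leq t}\binom fi\leq(ef/t)^t$ terms. Each term is a minor of $E$, of absolute value at most $b^t$, times a minor of $H_0$. Here $c\leq t$ for $\det B_0$, and $c\leq t+1$ for a cofactor. Thus $|\det B_0|\leq2^j\Phi$, and every cofactor is at most $2^{j+1}\Phi$ in absolute value.

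By \eqref{eq:det}, the entries of $B_0^{-1}$ are at most $2\Phi$ in absolute value, and \eqref{eq:minmax} gives the bound on $s(B)$. Also $|T(B)|\leq|\det B_0|\leq2^{r-r_2}\Phi$. Exactly $r-r_2$ of the nonzero invariant factors of $B$ are even, so $|T(B)/2T(B)|=2^{r-r_2}$. Hence $|2T(B)|\leq\Phi$.
\end{proof}

The last lemma is the only place in the upper bound where flagness is used.

\begin{lemma}\label{lem:partition}
Fix $k\geq1$ and $0<\eta<1$. For every flag complex $X$ on sufficiently many vertices $n$, there is a partition $X(k)=C\cup R\cup S$ such that:
\begin{enumerate}[(a)]
\item $|S|\leq\eta n^{k+1}$;
\item each $\sigma\in C$ lies in a $(k+1)$-face $\hat\sigma$ whose other $k$-faces all belong to $S$;
\item every $(k+1)$-face has at most two $k$-faces in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\delta=\eta/(k+6)$ and $\varepsilon=(\delta/2)^{k+1}$. Apply Theorem \ref{thm:reg} to the graph of $X$ with $m_0\geq1/\delta$, and let $N=|V_1|\geq n/(2M)$. Call a pair of distinct parts other than $V_0$ \textit{good} if it is $\varepsilon$-regular with density at least $\delta$. Call an edge \textit{bad} if it does not join the two parts of a good pair. There are at most $(2\varepsilon+1/m_0+\delta)n^2\leq4\delta n^2$ bad edges.

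Call a $k$-face \textit{rich} if its vertices have at least $\varepsilon N$ common neighbours. Call it \textit{exceptional} if it is not rich but lies in a $(k+1)$-face with no bad edge. We count the exceptional faces. Such a face has its vertices in distinct parts $U_1,\dots,U_{k+1}$, each of which forms a good pair with some further part $U$. For each such choice of $U_1,\dots,U_{k+1}$, fix one $U$.

If $U'\subseteq U$ and $|U'|\geq\varepsilon N$, then by regularity at most $\varepsilon N$ vertices of $U_i$ have fewer than $(\delta/2)|U'|$ neighbours in $U'$. Choose $v_i\in U_i$ one at a time, and let $U'$ be the set of common neighbours in $U$ of the vertices chosen so far. It follows that all but $(k+1)\varepsilon N^{k+1}$ tuples $(v_1,\dots,v_{k+1})$ have at least $(\delta/2)^{k+1}N=\varepsilon N$ common neighbours. Summing over the choices of parts, there are at most $(k+1)\varepsilon n^{k+1}$ exceptional faces.

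Sample $\lceil(k+2)(2M/\varepsilon)\log n\rceil$ vertices independently and uniformly. The sample misses all common neighbours of a given rich face with probability at most $n^{-k-2}$. Hence some set $W$ of $O(\log n)$ vertices contains a common neighbour of every rich face.

Let $S$ consist of the $k$-faces that contain a bad edge, are exceptional, or meet $W$. For large $n$,
\[
|S|\leq\bigl(4\delta+(k+1)\varepsilon\bigr)n^{k+1}+|W|n^k\leq\eta n^{k+1}.
\]
Let $C$ be the set of rich faces outside $S$, and let $R$ be the set of remaining $k$-faces. If $\sigma\in C$ and $w\in W$ is a common neighbour of its vertices, then $\hat\sigma=\sigma\cup\{w\}$ is a face because $X$ is flag. Its other $k$-faces contain $w$, which proves (b).

Let $\tau$ be a $(k+1)$-face. If $\tau$ contains a bad edge, then all but two of its $k$-faces contain that edge and so lie in $S$. Otherwise each of its $k$-faces is rich or exceptional, so none lies in $R$. This proves (c).
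\end{proof}

\section{Proofs of Theorems \ref{thm:fixed}, \ref{thm:growing} and \ref{thm:torsion}}

We treat $\Lambda_d$ and $\Gamma_d$ together, so that Theorem \ref{thm:torsion} is proved along with the other two.

\begin{proof}[Proof of Theorem \ref{thm:fixed} and its torsion version]
We begin with the lower bounds. For large $n$, choose a prime $p$ with $n/(4C_0)\leq p\leq n/(2C_0)$, and put $q=\lfloor n/(8k)\rfloor$. Then $C_0p+(k-1)(3q+1)\leq n$.

For $d\geq2$, Lemma \ref{lem:examples} with $A=\{1,\dots,(p-1)/2\}$ gives the lower bound $\Omega(n^{k+1})$. For $d=1$, let $A$ be a largest progression-free subset of this interval. Since $\{1,\dots,n\}$ is covered by $O(1)$ translates of the interval, $|A|=\Omega(r_3(n))$. Lemma \ref{lem:examples} gives the lower bound $\Omega(n^kr_3(n))$, and Theorem \ref{thm:behrend} gives its explicit form.

The upper bound $O(n^{k+1})$ is Lemma \ref{lem:hadamard}. Now let $X$ be flag, fix $0<\eta<1$, and take the partition of Lemma \ref{lem:partition}. The faces $\hat\sigma$ are distinct, because $\sigma$ is the only $k$-face of $\hat\sigma$ outside $S$. Order the rows of $\partial_{k+1}$ as $C,R,S$. Put the columns $\hat\sigma$ first, oriented so that their entries in $C$ are positive. Then
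\[
\partial_{k+1}=\begin{pmatrix}I&E_1\\0&H\\E_2&E_3\end{pmatrix}
=\begin{pmatrix}I&0&0\\0&I&0\\E_2&0&I\end{pmatrix}
\begin{pmatrix}I&0\\0&H\\0&E\end{pmatrix}
\begin{pmatrix}I&E_1\\0&I\end{pmatrix},
\qquad E=E_3-E_2E_1 .
\]
By Lemma \ref{lem:partition}(c), $H$ is signed-graphic. The matrix $E$ has at most $\eta n^{k+1}$ rows, and its columns have $\ell^1$-norm at most $(k+2)^2$.

The two outer factors are unimodular. Each column of $\partial_{k+1}$ has $k+2$ nonzero entries and each row has at most $n$, so $\|E_1\|,\|E_2\|\leq\sqrt{(k+2)n}$. With $B=\binom HE$, we obtain from \eqref{eq:minmax} that
\[
s(\partial_{k+1})\geq\frac{\min\{1,s(B)\}}{\bigl(1+\sqrt{(k+2)n}\bigr)^2}
\qquad\text{and}\qquad T_k(X)\cong T(B).
\]
Apply Lemma \ref{lem:matrix} with $f=n^{k+1}$, $t=\lceil\eta f\rceil$ and $b=(k+2)^2$. For large $n$,
\[
\log\Phi\leq2\eta\log\bigl(2e(k+2)^2/\eta\bigr)\,n^{k+1}.
\]
The coefficient tends to $0$ with $\eta$. Hence, uniformly over flag complexes on $n$ vertices,
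\[
s(\partial_{k+1})\geq\exp(-o(n^{k+1}))\qquad\text{and}\qquad|2T_k(X)|\leq\exp(o(n^{k+1})).
\]

The matrix $\partial_k$ has rank at most $n^k$, so $s(\partial_k)\geq\exp(-O(n^k))$ by Lemma \ref{lem:hadamard}. By \eqref{eq:sing}, $\mu_k^+(X)\geq\exp(-o(n^{k+1}))$. Every element of $T_k(X)$ has order at most $2|2T_k(X)|$, so also $\Gamma_1(n,k)=o(n^{k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growing} and its torsion version]
Fix a prime $p\geq p_0$, put $C_1=C_0p$, and let $A=\{1\}$. Since $\frac13p\log2\geq1$, Lemma \ref{lem:examples} gives
\begin{equation}\label{eq:lower}
\min\{\Lambda_1(n,k),\Gamma_1(n,k)\}\geq q^{k-1}\quad\text{whenever }q\geq2\text{ and }n\geq C_1+(k-1)(3q+1).
\end{equation}

(i) The upper bound is Lemma \ref{lem:hadamard}. For the lower bound, we may pass to a subsequence and assume that $k$ is constant or tends to infinity. The first case follows from Theorem \ref{thm:fixed} and its torsion version. In the second case, use \eqref{eq:lower} with $q=\lfloor n/(8k)\rfloor$. As $k$ and $n/k$ both tend to infinity,
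\[
\log q^{k-1}=(1+o(1))\,k\log(n/k)=(1+o(1))\log\binom n{k+1}.
\]

(ii) Let $j$ be the largest integer with $j\equiv k\pmod d$, $j\leq k$ and $6j+C_1\leq D/d$. Then $j\geq\rho-C_1/6-d$. Put $C_d=C_1/6+d+1$, so that $j\geq1$ when $\rho\geq C_d$. By \eqref{eq:lower} with $q=2$, there are flag complexes $X$ and $X'$ on $C_1+7j$ vertices such that $0<\mu_j(X)\leq\exp(-2^{j-1})$ and $T_j(X')$ has an element of order at least $\exp(2^{j-1})$.

Let $J=(\Delta_d^{(d-1)})^{*t}$ with $t=(k-j)/d$. This is a sphere of dimension $k-j-1$ with $h(J)\leq d$. The complexes $X*J$ and $X'*J$ satisfy $h\leq d$, and their number of vertices is
\[
C_1+7j+\frac{(d+1)(k-j)}d\leq\frac Dd+\frac{(d+1)k}d\leq n .
\]
Joining with $J$ shifts reduced integral homology up by $k-j$. So $\mu_k(X*J)>0$ and $T_k(X'*J)\cong T_j(X')$. Since $L_{k-j-1}(J)$ has the eigenvalue $0$, Lemma \ref{lem:join} gives $\mu_k(X*J)\leq\mu_j(X)$. Therefore $\Lambda_d(n,k)$ and $\Gamma_d(n,k)$ are both at least $2^{j-1}\geq2^{\rho-C_d}$.

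(iii) Here $\rho=\Omega(n)$, so the lower bound follows from (ii). The upper bound follows from Lemma \ref{lem:hadamard} and $\binom n{k+1}\leq2^n$.
\end{proof}

\end{document}
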